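\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Cv}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\Law}{\operatorname{Law}}

\title{Martingales with prescribed terminal value\\ in singular spaces of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We look for a martingale with values in a Hadamard space $N$ which ends at a given integrable random variable $\xi$. When $N$ is a locally finite CAT(0) Euclidean polyhedral complex, of any dimension, we prove that there is exactly one, over every filtration whose real martingales are continuous. It is the limit of the iterated conditional barycenters of $\xi$. No stochastic calculus in $N$ is needed: the distance between two martingales is treated as a reward family indexed by stopping times, for which we construct a maximal stopping time. Over the Brownian filtration, we also prove that the iterated barycenters converge to a continuous martingale in every Hadamard space, without compactness, lower curvature bound or extraction of a subsequence.

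\medskip\noindent
\textbf{Keywords:} nonlinear martingale; CAT(0) space; barycenter; optimal stopping.

\noindent\textbf{AMS MSC:} 60G48; 60G40; 53C23.
\end{abstract}

\section*{Introduction}

This paper deals with the Dirichlet problem for martingales in a metric space $N$: given an $N$-valued random variable $\xi$, find a martingale $X$ such that $X_T=\xi$, and show that it is unique. The problem is the probabilistic counterpart of the Dirichlet problem for harmonic maps. We treat singular spaces $N$ by means of a tool from optimal stopping theory.

For smooth manifolds with suitable convexity, the problem was solved by Kendall (1990), Picard (1991), Darling (1995) and Arnaudon (1997). Harmonic maps into singular spaces of nonpositive curvature have been understood since Gromov and Schoen (1992) and Korevaar and Schoen (1993), but the martingale theory is much less complete. Sturm (2002) built it in discrete time by iterating conditional barycenters. The passage to continuous time was studied by Sturm (2005) and by Christiansen and Sturm (2008). There the limit is obtained under additional hypotheses, such as local compactness together with the extraction of a subsequence of partitions, or a lower curvature bound. Picard (2005) proved existence and uniqueness in trees, on certain probability spaces, by coupling and energy methods. Chassagneux, Nadtochiy and Richou (2022) studied a related problem in nonconvex Euclidean domains. As far as we know, two questions have remained open:
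\begin{itemize}
\item Is the problem well posed in polyhedral complexes of dimension two or more?
\item In an arbitrary Hadamard space, do the iterated barycenters converge, at least for the Brownian filtration?
\end{itemize}
We answer both in the affirmative.

\medskip

Following Darling (1982), we call $X$ a \emph{martingale} if convex functions map it to submartingales. On a manifold, uniqueness comes from It\^o's formula, which shows that a pair of martingales is a martingale in $N\times N$. The distance $d(X,Y)$ is then a submartingale. In a tree, the formula has to be completed by local times at the vertices. In a complex of higher dimension, one would have to describe the behavior of the pair on all the singular strata at once.

Kobylanski and Quenez (2012) avoid a comparable use of heavy machinery in optimal stopping. They work with families of random variables indexed by stopping times and ask for regularity only in expectation. In place of the Mertens decomposition used by El Karoui (1981), they construct a maximal stopping time directly, and they study the value through its local behavior on the right of a stopping time.

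We apply this idea to the reward $d(X_\theta,Y_\theta)$, slightly perturbed. At any stopping time, the reward can be touched from below, locally, by a convex function of $X$ plus a convex function of $Y$. Waiting a little longer therefore costs nothing. The reward is also left upper semicontinuous in expectation, so the maximal stopping time is $T$. The neighborhoods involved shrink near the singular strata, but the argument needs no uniformity. It also tolerates certain jumps, which is what makes it useful for existence.

\medskip

Our results are the following. In Section~\ref{s.comp} we introduce \emph{tame} Hadamard spaces. They include the locally finite Euclidean polyhedral complexes, the Hadamard manifolds, and their products. In such spaces, the distance between two martingales which jump independently is a submartingale (Theorem~\ref{t.comp}). In Section~\ref{s.exist} we deduce existence, uniqueness and convergence of the iterated barycenters, for every locally compact tame space and every continuous filtration (Theorem~\ref{t.exist}). The proof compares two conditionally independent copies of a weak solution, in the manner of Yamada and Watanabe (1971).

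In Section~\ref{s.brown} the filtration is Brownian and the Hadamard space is arbitrary. We prove, by a separate argument, that the iterated barycenters converge to a continuous martingale (Theorem~\ref{t.brown}). We do not treat an arbitrary space and an arbitrary continuous filtration at the same time. For spaces which are not tame, we do not claim uniqueness among all martingales in Darling's sense.

\medskip

Throughout, $T\in\,]0,\infty[$ and $(\Omega,\F,(\F_t)_{0\le t\le T},P)$ satisfies the usual conditions, with $\F=\F_T$. We write $\T_0$ for the set of stopping times with values in $[0,T]$, and $\T_S$ for those which are a.s.\ at least $S$. Predictable times take their values in $]0,T]\cup\{\infty\}$, and statements about them are understood on the event where they are finite. The filtration is \emph{continuous} if every real martingale has a continuous version. In that case every positive stopping time $\sigma$ is predictable and $\F_\sigma=\F_{\sigma^-}$.

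The target $(N,d)$ is a Hadamard space, that is, a complete CAT(0) space, with a base point $o$. We take $N$ separable. This is no restriction for separably valued data, since the closed convex hull of a separable set is separable. We denote by $\Cv$ the set of Lipschitz convex functions from $N$ to $\R$, and by $L^1(N)$ the set of $N$-valued random variables $\xi$ such that $E[d(o,\xi)]<\infty$.

\section{First properties}

We start with standard facts, for which we refer to Bridson and Haefliger (1999) and Sturm (2003). Two points $x,x'$ are joined by a unique geodesic $(\gamma_t)_{0\le t\le1}$. The distance is jointly convex along pairs of geodesics, and
\begin{gather}
d^2(\gamma_t,z)\le(1-t)d^2(x,z)+t\,d^2(x',z)-t(1-t)d^2(x,x'),\label{e.cat}\\
d^2(x',y)+d^2(x,y')\le d^2(x,y)+d^2(x',y')+2\,d(x,x')\,d(y,y').\label{e.quad}
\end{gather}
Each probability $\mu$ on $N$ with a first moment has a barycenter $b(\mu)$. If $W_1$ is the Wasserstein distance, then
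\begin{equation}\label{e.jensen}
f(b(\mu))\le\int f\,d\mu\quad(f\in\Cv),\qquad d(b(\mu),b(\nu))\le W_1(\mu,\nu).
\end{equation}
When $\mu$ has a second moment, the variance inequality holds:
\begin{equation}\label{e.var}
\int d^2(z,y)\,\mu(dy)\ge d^2(z,b(\mu))+\int d^2(b(\mu),y)\,\mu(dy),\qquad z\in N.
\end{equation}
The conditional barycenter $\beta(\xi\,|\,\G)$ is the barycenter of the conditional law $\Law(\xi\,|\,\G)$.

\begin{definition}
A \emph{martingale} in $N$ is a c\`adl\`ag adapted process $X$ such that $f(X)$ is a submartingale for each $f\in\Cv$.
\end{definition}

\begin{remark}\label{r.sub}
Let $K\subset N$ be closed and convex. An $L$-Lipschitz convex function $f$ on $K$ has the extension $\inf_{z\in K}(f(z)+L\,d(\cdot,z))$, which belongs to $\Cv$. Hence a $K$-valued process is a martingale in $K$ if and only if it is one in $N$.
\end{remark}

We write $x\prec\mu$ if $f(x)\le\int f\,d\mu$ for all $f\in\Cv$. The next lemma allows us to use random convex functions.

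\begin{lemma}\label{l.sample}
Let $X$ be a martingale, $S\in\T_0$, $\tau\in\T_S$, and let $\rho$ be a predictable time. Then a.s.
\[
X_S\prec\Law(X_\tau\,|\,\F_S),\qquad X_{\rho^-}\prec\Law(X_\rho\,|\,\F_{\rho^-}).
\]
If the filtration is continuous, then $X$ is continuous.
\end{lemma}

\begin{proof}
For a fixed $f$, the inequalities are the optional and predictable sampling theorems. The $1$-Lipschitz convex functions vanishing at $o$ form a separable metrizable space for pointwise convergence. By dominated convergence, countably many of them suffice to test the relation $\prec$.

The jumps of $X$ are exhausted by a sequence of stopping times. If the filtration is continuous, each such time $\rho$ is predictable and $\Law(X_\rho\,|\,\F_{\rho^-})$ is the Dirac mass at $X_\rho$. Taking $f=d(\cdot,X_\rho)$ gives $X_{\rho^-}=X_\rho$.
\end{proof}

\subsection*{Iterated barycenters}

Let $\pi=\{0=t_0<\dots<t_n=T\}$ be a partition, with mesh $|\pi|$. For $\xi\in L^1(N)$, put
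\[
X^\pi_T(\xi)=\xi,\qquad X^\pi_t(\xi)=\beta\big(X^\pi_{t_{i+1}}(\xi)\,\big|\,\F_t\big)\quad\text{for }t_i\le t<t_{i+1}.
\]
By \eqref{e.jensen}, for $f\in\Cv$ and $s\le t$ with $t\in\pi$,
\begin{equation}\label{e.disc}
f(X^\pi_s(\xi))\le E[f(X^\pi_t(\xi))\,|\,\F_s],\qquad
d(X^\pi_s(\xi),X^\pi_s(\xi'))\le E[d(X^\pi_t(\xi),X^\pi_t(\xi'))\,|\,\F_s].
\end{equation}

\begin{definition}
We say that $\xi\in L^1(N)$ is \emph{attainable} if there is a continuous adapted process $X(\xi)$ such that $E[d(X^\pi_t(\xi),X_t(\xi))]\to0$ as $|\pi|\to0$, for each $t\in[0,T]$.
\end{definition}

\begin{proposition}\label{p.closed}
Let $\xi$ and $\xi'$ be attainable. Then $X(\xi)$ is a martingale with terminal value $\xi$, and $d(X(\xi),X(\xi'))$ is a submartingale. For $s<t$, the iterated barycenters of $X_t(\xi)$ along partitions of $[s,t]$ converge in $L^1$ to $X_s(\xi)$. Moreover, the set of attainable variables is closed in $L^1(N)$.
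\end{proposition}

\begin{proof}
The first three assertions follow from \eqref{e.disc}, along partitions containing $s$ and $t$.

Let $\xi^k\to\xi$ in $L^1(N)$, with $\xi^k$ attainable. Doob's inequality, applied to $d(X(\xi^k),X(\xi^l))$, shows that $X(\xi^k)$ converges uniformly in probability to a continuous adapted process $X$. Fatou's lemma gives $E[d(X_t(\xi^k),X_t)]\le E[d(\xi^k,\xi)]$. By \eqref{e.disc},
\[
\limsup_{|\pi|\to0}E[d(X^\pi_t(\xi),X_t)]\le2E[d(\xi^k,\xi)],
\]
and we let $k\to\infty$.
\end{proof}

\section{Comparison of two martingales}\label{s.comp}

In this section the filtration is arbitrary.

\subsection{Tame spaces and the comparison theorem}

For $x\neq y$, let
\[
\lambda_{x,y}(x'):=\lim_{t\downarrow0}\frac{d(\gamma_t,y)-d(x,y)}{t},
\]
where $\gamma$ is the geodesic from $x$ to $x'$. Put $\lambda_{x,x}:=0$. By convexity of the distance, the limit exists and is $1$-Lipschitz in $x'$. It vanishes at $x'=x$ and is Borel in $(x,y,x')$.

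\begin{definition}
The space $N$ is \emph{tame} if, for all $x,y\in N$ and $\delta>0$, the function $\lambda_{x,y}+\delta\,d^2(x,\cdot)$ is convex on some open ball centered at $x$.
\end{definition}

The radius of the ball may depend on $(x,y,\delta)$ in any way.

\begin{proposition}\label{p.tame}
The following Hadamard spaces are tame:
\begin{enumerate}
\item Euclidean polyhedral complexes which are locally finite, or which have finitely many isometry types of cells;
\item Hadamard manifolds;
\item closed convex subsets and finite products of tame spaces.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case, a small ball about $x$ is isometric to a ball about the vertex of a Euclidean cone (Bridson and Haefliger (1999), Theorem I.7.39). On this ball, the map $x'\mapsto\gamma_t$ multiplies distances by $t$, so it sends geodesics to geodesics. Thus $x'\mapsto d(\gamma_t,y)$ is convex there, and so is $\lambda_{x,y}$.

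In the second case, $\lambda_{x,y}$ is linear in normal coordinates at $x$. Its Hessian vanishes at $x$, while that of $d^2(x,\cdot)$ is positive definite.

The case of a convex subset is immediate. For a product, note that $2d(x,y)\lambda_{x,y}$ is the directional derivative of $d^2(\cdot,y)$ at $x$, and that squared distances add.
\end{proof}

The first class contains the locally finite trees, Euclidean buildings and CAT(0) cube complexes.

\begin{definition}\label{d.jump}
Two c\`adl\`ag adapted processes $X$ and $Y$ \emph{jump independently} if there are predictable times $(\sigma_j)_{j\ge1}$, with disjoint graphs, such that
\begin{enumerate}
\item a.s., each common jump time of $X$ and $Y$ is one of the $\sigma_j$;
\item for each $j$, $X_{\sigma_j}$ and $Y_{\sigma_j}$ are conditionally independent given $\F_{\sigma_j^-}$.
\end{enumerate}
\end{definition}

\begin{theorem}[Comparison]\label{t.comp}
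Let $X$ and $Y$ be martingales in a tame space $N$. Suppose that they are both continuous, or that they are bounded and jump independently. Then $d(X,Y)$ is a submartingale.
\end{theorem}

\begin{remark}\label{r.tripod}
Some condition on the jumps is needed. Glue three unit segments at a point $c$, and call their free ends $a_1,a_2,a_3$. Let $\xi$ take these values with probabilities $\frac12,\frac14,\frac14$, and let $\F_t$ be trivial for $t<T$. The barycenter of $\xi$ is $c$. The midpoint $c'$ of $[c,a_1]$ also satisfies $c'\prec\Law(\xi)$, because $c$ is the midpoint of $[a_2,a_3]$. Staying at $c$ or at $c'$ before $T$ gives two different martingales ending at $\xi$.
\end{remark}

We prepare the proof with a lemma on stopping times and a lemma of geometry.

\subsection{A maximal stopping time}

We use the vocabulary of Kobylanski and Quenez (2012). A family $(Z(\theta),\theta\in\T_0)$ of nonnegative random variables is \emph{admissible} if $Z(\theta)$ is $\F_\theta$-measurable and $Z(\theta)=Z(\theta')$ a.s.\ on $\{\theta=\theta'\}$. It is \emph{left upper semicontinuous in expectation} (left USCE) if $\theta_n\uparrow\theta$ implies $E[Z(\theta)]\ge\limsup_nE[Z(\theta_n)]$.

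\begin{lemma}\label{l.max}
Let $Z$ be a bounded admissible family which is left USCE. Suppose that for each $S\in\T_0$ with $P(S<T)>0$, there is $\tau\in\T_S$ such that
\[
P(\tau>S)>0\qquad\text{and}\qquad Z(S)\le E[Z(\tau)\,|\,\F_S]\quad\text{a.s.}
\]
Then $Z(S)\le E[Z(T)\,|\,\F_S]$ a.s., for each $S\in\T_0$.
\end{lemma}

\begin{proof}
Let $\mathcal A_\theta:=\{\tau\in\T_\theta: Z(\theta)\le E[Z(\tau)\,|\,\F_\theta]\}$. Then $\theta\in\mathcal A_\theta$, and $\tau\in\mathcal A_\theta$ implies $\mathcal A_\tau\subset\mathcal A_\theta$. Starting from $\theta_0=S$, choose $\theta_{n+1}\in\mathcal A_{\theta_n}$ such that
\[
E[\theta_{n+1}]\ge\sup\{E[\tau]:\tau\in\mathcal A_{\theta_n}\}-2^{-n},
\]
and let $\check\theta$ be the increasing limit of the $\theta_n$.

For $B\in\F_{\theta_n}$, apply the left USCE property to the sequence $\theta_k\1_B+T\1_{B^c}$, $k\ge n$. This gives
\[
E[Z(\check\theta)\1_B]\ge\limsup_kE[Z(\theta_k)\1_B]\ge E[Z(\theta_n)\1_B].
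\]
Thus $\check\theta\in\mathcal A_{\theta_n}$ for all $n$. Any $\tau\in\mathcal A_{\check\theta}$ then satisfies $E[\tau]\le E[\check\theta]+2^{-n}$ for all $n$, so $\tau=\check\theta$ a.s. The hypothesis forces $\check\theta=T$, and therefore $T\in\mathcal A_S$.
\end{proof}

\begin{remark}
The conclusion means that $T$ is the maximal optimal stopping time for the reward $Z$. The lemma is modeled on Sections 2.3 and 3.2 of Kobylanski and Quenez (2012), and the choice of the $\theta_n$ is the usual exhaustion argument. Note that $Z$ need not be known to come from a semimartingale.
\end{remark}

\subsection{Local separation of the variables}

Suppose that $N$ is tame, with diameter at most $1$. Fix $\delta\in\,]0,1]$ and put
\[
\Psi(x,y):=d(x,y)+\delta\,d^2(o,x)+\delta\,d^2(o,y).
\]
This function is convex and $3$-Lipschitz in each variable.

\begin{lemma}\label{l.sep}
There are Borel sets $C_n$ covering $N\times N$, and numbers $\varepsilon_n>0$, with the following property. To each $(x,y)\in C_n$ one can associate $4$-Lipschitz convex functions $f_1,f_2$ on $N$, jointly Borel in $(x,y)$ and their argument, such that $f_1(x)=f_2(y)=0$ and
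\begin{equation}\label{e.sep}
\Psi(x',y')-\Psi(x,y)\ge f_1(x')+f_2(y')\qquad\text{if }d(x,x')\le\varepsilon_n\ \text{ or }\ d(y,y')\le\varepsilon_n.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} We first show that, for all $x,y,x',y'$,
\begin{equation}\label{e.first}
d(x',y')\ge d(x,y)+\lambda_{x,y}(x')+\lambda_{y,x}(y').
\end{equation}
This is trivial if $x=y$. Otherwise, let $\gamma$ and $\gamma'$ be the geodesics from $x$ to $x'$ and from $y$ to $y'$, and let $c(t)=d(\gamma_t,\gamma'_t)$. By \eqref{e.quad},
\[
c(t)^2\ge d^2(\gamma_t,y)+d^2(x,\gamma'_t)-d^2(x,y)-2t^2d(x,x')d(y,y'),
\]
with equality at $t=0$. So $c'(0^+)\ge\lambda_{x,y}(x')+\lambda_{y,x}(y')$, and \eqref{e.first} follows since $c$ is convex.

Similarly, \eqref{e.cat} gives $d^2(o,x')\ge d^2(o,x)+2d(x,o)\lambda_{x,o}(x')+d^2(x,x')$. Set
\[
\varphi_1:=\lambda_{x,y}+2\delta\,d(x,o)\lambda_{x,o}+\tfrac\delta2d^2(x,\cdot),
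\]
and define $\varphi_2$ by exchanging $x$ and $y$. These functions are $4$-Lipschitz, $\varphi_1(x)=\varphi_2(y)=0$, and
\begin{equation}\label{e.minor}
\Psi(x',y')-\Psi(x,y)\ge\varphi_1(x')+\varphi_2(y')+\tfrac\delta2\big(d^2(x,x')+d^2(y,y')\big).
\end{equation}

\emph{Step 2.} Let $C_n$ be the set of $(x,y)$ such that $\varphi_1$ and $\varphi_2$ are convex on the open balls of radius $1/n$ about $x$ and $y$ respectively. By tameness, these sets cover $N\times N$. They are Borel, because it is enough to test midpoint convexity on pairs from a countable dense set.

Let $(x,y)\in C_n$ and $\eta:=\delta/(8n^2)$. Put
\[
h_1:=\Psi(\cdot,y)-\Psi(x,y),\qquad h_2:=\Psi(x,\cdot)-\Psi(x,y),\qquad f_i:=\varphi_i\vee(h_i-\eta).
\]
The function $f_1$ is convex on the ball of radius $1/n$ about $x$. By \eqref{e.minor} with $y'=y$, it equals the convex function $h_1-\eta$ wherever $d(x,\cdot)\ge1/(2n)$. It is thus locally convex along each geodesic, hence convex on $N$. It is $4$-Lipschitz and $f_1(x)=0$. The same holds for $f_2$ at $y$.

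\emph{Step 3.} Take $\varepsilon_n:=\eta/7$ and suppose, by symmetry, that $d(y,y')\le\varepsilon_n$. Then $h_2(y')-\eta\le-4\varepsilon_n\le\varphi_2(y')$, so that $f_2(y')=\varphi_2(y')\le4\varepsilon_n$. By \eqref{e.minor}, the left side of \eqref{e.sep} is at least $\varphi_1(x')+f_2(y')$. It is also at least
\[
h_1(x')-3\varepsilon_n\ge h_1(x')-\eta+f_2(y').
\]
The two bounds together give \eqref{e.sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.comp}]
Suppose first that $X$ and $Y$ are bounded and jump independently. By Remark~\ref{r.sub}, we can replace $N$ by a closed ball and rescale, so that the diameter is at most $1$. We check the hypotheses of Lemma~\ref{l.max} for the family $Z(\theta)=Z_\theta$, where $Z_t:=\Psi(X_t,Y_t)$.

\emph{Step 1: the family is left USCE.} Let $\theta_n\uparrow\theta$. Let $\rho$ be equal to $\theta$ on $\{\theta_n<\theta\text{ for all }n\}$, and to $\infty$ elsewhere. This is a predictable time, and
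\[
E[Z_\theta]-\lim_nE[Z_{\theta_n}]=E[(Z_\rho-Z_{\rho^-})\1_{\{\rho\le T\}}].
\]
The event $\{\rho=\sigma_j\le T\}$ belongs to $\F_{\rho^-}$ and to $\F_{\sigma_j^-}$, and these $\sigma$-algebras have the same trace on it. On this event, the conditional law of $(X_\rho,Y_\rho)$ is a product. Lemma~\ref{l.sample}, used in each variable in turn, gives $E[Z_\rho\,|\,\F_{\rho^-}]\ge Z_{\rho^-}$.

On the rest of $\{\rho\le T\}$, at most one of the two processes jumps at $\rho$. Hence
\[
Z_\rho-Z_{\rho^-}=\big(\Psi(X_\rho,Y_{\rho^-})-Z_{\rho^-}\big)+\big(\Psi(X_{\rho^-},Y_\rho)-Z_{\rho^-}\big),
\]
and both terms have a nonnegative conditional expectation by Lemma~\ref{l.sample}.

\emph{Step 2: choice of a later stopping time.} Let $P(S<T)>0$. Choose $n$ such that the event $D:=\{S<T,\ (X_S,Y_S)\in C_n\}$ has positive probability, and write $\varepsilon=\varepsilon_n$. On $D$, let $f_1,f_2$ be the functions associated with $(X_S,Y_S)$, and put
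\[
\tau:=\inf\{t\ge S:\ d(X_t,X_S)\vee d(Y_t,Y_S)>\varepsilon\}\wedge T.
\]
On $D^c$, put $\tau:=S$ and $f_1=f_2=0$. By right continuity, $\tau>S$ on $D$. Define
\[
H_j:=\{S<\sigma_j\le\tau,\ d(X_{\sigma_j},X_S)>\varepsilon\}.
\]
We have $\tau=\sigma_j$ on $H_j$, so these events are disjoint. Let $\tilde Y:=Y_{\tau^-}$ on $\bigcup_jH_j$, and $\tilde Y:=Y_\tau$ elsewhere.

If $d(X_\tau,X_S)>\varepsilon$, then $X$ jumps at $\tau$. In that case, either some $H_j$ occurs or $Y$ does not jump at $\tau$. Either way $\tilde Y=Y_{\tau^-}$, which is within $\varepsilon$ of $Y_S$. So \eqref{e.sep} applies in all cases:
\begin{equation}\label{e.tilde}
\Psi(X_\tau,\tilde Y)-Z_S\ge f_1(X_\tau)+f_2(\tilde Y)\quad\text{a.s.}
\end{equation}

\emph{Step 3: we have $Z_S\le E[Z_\tau\,|\,\F_S]$.} Fix $B\in\F_S$. The event $B\cap\{S<\sigma_j\le\tau\}$ belongs to $\F_{\sigma_j^-}$, and on it $(X_S,Y_S)$ is $\F_{\sigma_j^-}$-measurable. Hence $B\cap H_j$ belongs to $\mathcal K_j:=\F_{\sigma_j^-}\vee\sigma(X_{\sigma_j})$. By independence, $Y_{\sigma_j}$ has the same conditional law given $\mathcal K_j$ as given $\F_{\sigma_j^-}$. Apply Lemma~\ref{l.sample} with the function $\Psi(X_{\sigma_j},\cdot)$, integrate over $B\cap H_j$ and sum over $j$. We get
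\begin{equation}\label{e.one}
E[\1_BZ_\tau]\ge E[\1_B\Psi(X_\tau,\tilde Y)].
\end{equation}

Lemma~\ref{l.sample} also shows that $E[\1_Bf_1(X_\tau)]\ge0$, and that $U_t:=\1_Bf_2(Y_{(t\vee S)\wedge\tau})$ is a bounded real submartingale with $U_0=0$. The variables $a_j:=E[\Delta U_{\sigma_j}\,|\,\F_{\sigma_j^-}]$, taken to be $0$ when $\sigma_j=\infty$, are jumps of its compensator at distinct times. Thus $a_j\ge0$ and $\sum_jE[a_j]\le E[U_T]$. By independence again, $a_j=E[\Delta U_{\sigma_j}\,|\,\mathcal K_j]$. Therefore
\[
E[\1_Bf_2(\tilde Y)]=E[U_T]-\sum_jE[\1_{H_j}\Delta U_{\sigma_j}]=E[U_T]-\sum_jE[\1_{H_j}a_j]\ge0.
\]
With \eqref{e.tilde} and \eqref{e.one}, this yields $E[\1_B(Z_\tau-Z_S)]\ge0$.

\emph{Step 4: conclusion.} Lemma~\ref{l.max} gives $Z_s\le E[Z_T\,|\,\F_s]$. The same argument applies with any horizon $t>s$ in place of $T$. Letting $\delta\downarrow0$ shows that $d(X,Y)$ is a submartingale.

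Finally, let $X$ and $Y$ be continuous and possibly unbounded. Stop them when one of them leaves the open ball of radius $R$ about $o$, and replace both by $o$ if one of them starts outside this ball. The bounded case applies to these processes. For $\theta\in\T_0$ we have
\[
d(X_\theta,Y_\theta)\le E[d(o,X_T)+d(o,Y_T)\,|\,\F_\theta],
\]
so uniform integrability lets us pass to the limit as $R\to\infty$.
\end{proof}

\section{Existence and uniqueness in a continuous filtration}\label{s.exist}

\begin{theorem}[Martingale with prescribed terminal value]\label{t.exist}
Suppose that the filtration is continuous, that $N$ is tame, and that each finite subset of $N$ lies in a compact convex set. For each $\xi\in L^1(N)$, there is a unique martingale $X$ such that $X_T=\xi$. It is continuous. Moreover, $\xi$ is attainable and $X=X(\xi)$.
\end{theorem}

The last assumption holds when $N$ is locally compact, since closed balls are then compact. The theorem thus covers every Hadamard space which is a locally finite Euclidean polyhedral complex. By Remark~\ref{r.tripod}, the continuity of the filtration cannot be dropped.

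\begin{proof}
Continuity and uniqueness follow from Lemma~\ref{l.sample} and Theorem~\ref{t.comp}. By Proposition~\ref{p.closed}, it remains to show that each $\xi$ with finitely many values is attainable. Barycenters stay in closed convex sets by \eqref{e.jensen}, so we may suppose that $N$ is compact.

\emph{Step 1: a weak limit.} Let $|\pi_n|\to0$, and let $Q$ be a countable dense subset of $[0,T]$ containing $0$ and $T$. For $q\in Q$, let $q_n$ be the least point of $\pi_n$ which is at least $q$, and put $x^n_q:=X^{\pi_n}_{q_n}(\xi)$.

The variables $x^n=(x^n_q)_{q\in Q}$ take their values in the compact metrizable space $N^Q$. Along a subsequence, they converge stably (Jacod and M\'emin (1981)). This means that there is a probability kernel $\kappa(\omega,dx)$ such that
\[
E[\zeta\,\Phi(x^n)]\to E[\zeta\,\kappa(\Phi)]
\]
for each bounded random variable $\zeta$ and each continuous function $\Phi$ on $N^Q$. Right continuity of the filtration and a monotone class argument show that
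\begin{equation}\label{e.causal}
\kappa(\Phi)\text{ is $\F_t$-measurable if $\Phi$ is a bounded Borel function of }(x_q)_{q\le t}.
\end{equation}
Let $q<q'$ in $Q$ and $f\in\Cv$. Passing to the limit in \eqref{e.disc}, we get
\begin{equation}\label{e.weak}
E\big[\zeta\,\kappa\big(\Phi\cdot(f(x_{q'})-f(x_q))\big)\big]\ge0
\end{equation}
whenever $\zeta\ge0$ is bounded and $\F_q$-measurable, and $\Phi\ge0$ is a continuous function of $(x_p)_{p\le q}$. The inequality extends to bounded Borel $\Phi\ge0$. Also, $x_T=\xi(\omega)$ under $\kappa(\omega,\cdot)$.

\emph{Step 2: two copies.} Equip $\Omega\times N^Q\times N^Q$ with the probability
\[
\bar P:=P(d\omega)\,\kappa(\omega,dx)\,\kappa(\omega,dy),
\]
and let $\G^0_q$ be the completion of $\F_q\vee\sigma(x_p,y_p:p\le q)$. By \eqref{e.causal}, integrating a nonnegative function of $(y_p)_{p\le q}$ produces a factor which can be absorbed in $\zeta$. So \eqref{e.weak} shows that $(f(x_q))_{q\in Q}$ is a $(\G^0_q)$-submartingale for each $f\in\Cv$.

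Countably many functions $d(\cdot,z)$ embed the compact space $N$ in $\R^{\mathbb N}$. Hence $q\mapsto x_q$ a.s.\ has one-sided limits everywhere. Put $X_t:=\lim_{q\downarrow t,\,q>t}x_q$ for $t<T$, and $X_T:=\xi$. This is a martingale for the filtration given by $\G_t:=\bigcap_{q>t}\G^0_q$ for $t<T$, and $\G_T:=\G^0_T$. Define $Y$ from $y$ in the same way.

The filtration $(\G_t)$ need not be continuous, so at this stage $X$ and $Y$ may have jumps. By Lemma~\ref{l.app}, however, they jump independently. Since $X_T=Y_T$, Theorem~\ref{t.comp} gives $X=Y$.

\emph{Step 3: return to the original space.} Given $\F_T$, the processes $X$ and $Y$ are independent and equal. Their conditional law is therefore a Dirac mass, and $X$ is a process defined on $\Omega$. By \eqref{e.causal} and right continuity, it is $(\F_t)$-adapted. Thus $X$ is the unique $(\F_t)$-martingale ending at $\xi$.

For $q\in Q$ and $z$ in a countable dense set, we have
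\[
d(x_q,z)\le\bar E[d(X_q,z)\,|\,\G^0_q]=d(X_q,z).
\]
Hence $x_q=X_q$ a.s. It follows that $E[\1_Bd(x^n_q,z)]\to E[\1_Bd(X_q,z)]$ for all $B\in\F$ and $z\in N$. Approximating $X_q$ uniformly by variables with finitely many values gives $E[d(x^n_q,X_q)]\to0$. Since $X^{\pi_n}_q(\xi)=\beta(x^n_q\,|\,\F_q)$, we also have $E[d(X^{\pi_n}_q(\xi),X_q)]\to0$.

The limit $X$ depends neither on the subsequence nor on $Q$, and $Q$ may contain any given time. So $\xi$ is attainable.
\end{proof}

\section{Case of the Brownian filtration}\label{s.brown}

Now $(\F_t)$ is the augmented filtration of a Brownian motion $W$ in $\R^m$, and $N$ is any Hadamard space.

\begin{theorem}[Convergence of the iterated barycenters]\label{t.brown}
Each $\xi\in L^1(N)$ is attainable. In particular, $X(\xi)$ is a continuous martingale ending at $\xi$, and $d(X(\xi),X(\xi'))$ is a submartingale for all $\xi,\xi'\in L^1(N)$. If $N$ is tame, no other martingale ends at $\xi$.
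\end{theorem}

\begin{remark}
In the approach of Sturm and Christiansen, one asks that $X_s$ be the limit of the iterated barycenters of $X_t$, for all $s<t$. By Theorem~\ref{t.brown} and Proposition~\ref{p.closed}, exactly one continuous process ending at $\xi$ has this property, whatever the space $N$ and the sequence of partitions with vanishing mesh.
\end{remark}

We first bound the effect of a small change of the partition.

\begin{lemma}\label{l.insert}
Let $\xi=\Gamma(W)$, where $\Gamma$ is $L$-Lipschitz for the uniform norm. Adding one point to $\pi$ moves each $X^\pi_t(\xi)$ by at most $4L\sqrt{m|\pi|}$ a.s.
\end{lemma}

\begin{proof}
By \eqref{e.jensen} and backward induction, $X^\pi_s(\xi)=\Gamma_s(W)$, where $\Gamma_s$ is $L$-Lipschitz and depends only on the path up to $s$. Add a point $p$ between two consecutive points $r<s$ of $\pi$. Nothing changes for $t\ge p$.

For $r\le t<p$, the variable $\Gamma_s(W_{\cdot\wedge t})$ is $\F_t$-measurable. By \eqref{e.jensen}, its distance to the old value at time $t$, and to the new one, is at most
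\[
L\,E\Big[\sup_{t\le t'\le s}|W_{t'}-W_t|\Big]\le2L\sqrt{m|\pi|}.
\]
The bound passes to $t<r$ by contraction.
\end{proof}

\subsection{The Markovian case}

Let $V$ be a standard Gaussian vector in $\R^m$, independent of $W$. For a Lipschitz map $g:\R^m\to N$, put
\[
P_\delta g(x):=b\big(\Law(g(x+\sqrt\delta\,V))\big).
\]
If $\pi$ is a partition of $[0,t]$ with successive steps $\delta_1,\dots,\delta_k$, put $P_\pi:=P_{\delta_1}\cdots P_{\delta_k}$. By \eqref{e.jensen}, these operators increase neither Lipschitz constants nor uniform distances. Moreover, $d(P_\pi g(x),g(x))\le L\sqrt{mt}$ if $g$ is $L$-Lipschitz.

\begin{proposition}\label{p.markov}
Fix $t>0$ and $L>0$. As the mesh of a partition $\pi$ of $[0,t]$ tends to $0$, $P_\pi g(x)$ converges to a limit $P^*_tg(x)$, uniformly over $x\in\R^m$ and over the $L$-Lipschitz maps $g$.
\end{proposition}

\begin{remark}
The proof shows that the quadratic variation of the scheme on a coarse grid hardly exceeds its quadratic variation on its own grid. Quadratic variation was used to characterize martingales by Christiansen and Sturm (2008). The chaining in Step 1 is in the spirit of the subpartition lemma of Korevaar and Schoen (1993).
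\end{remark}

\begin{proof}
By rescaling $d$ and translating $g$, we may take $L=1$ and $x=0$. The letter $C$ denotes constants which depend only on $m$. Fix $n\ge3$, and let $h:=t/n$ and $t_k:=kh$. Until Step 4, the partitions contain all the $t_k$ and have mesh at most $\varepsilon$.

For $s\in\pi$, let $u(s,\cdot)$ be the result of applying to $g$ the operators of the steps after $s$. Put $X_s:=u(s,W_s)$. These variables are the iterated barycenters of $g(W_t)$, and $X_0=P_\pi g(0)$. Let $A_k$ be the sum of $E[d^2(X_r,X_s)]$ over the steps $[r,s]$ of $\pi$ contained in $[t_k,t_{k+1}]$, and let $A:=\sum_kA_k$. Iterating \eqref{e.var}, we have
\begin{equation}\label{e.itvar}
E[d^2(X_{t_{k+1}},\zeta)]\ge E[d^2(X_{t_k},\zeta)]+A_k
\end{equation}
for each square integrable, $\F_{t_k}$-measurable, $N$-valued $\zeta$. We also introduce
\[
e(s):=E\big[d^2\big(u(s,W_s),\,u(s,W_s+\sqrt h\,V)\big)\big],\qquad s\in\pi.
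\]
By \eqref{e.jensen} and Jensen's inequality, $e$ is nondecreasing.

Two Gaussian laws with covariance $rI$ and means $a,a'$ are at total variation distance at most $|a-a'|/\sqrt r$. Conditioning on $W_s-W_r$, we deduce that for $0<r\le s$ and each Borel function $\phi$ with values in $[0,M]$,
\begin{equation}\label{e.tv}
\big|E[\phi(W_r+a)]-E[\phi(W_s)]\big|\le M\,\frac{|a|+\sqrt{m(s-r)}}{\sqrt r}.
\end{equation}

\emph{Step 1: a lower bound for $A_k$.} Let $[r,s]$ be a step of $\pi$ with $r\ge h$. Put $\delta:=s-r\le h$ and $\alpha:=E[d^2(X_r,X_s)]$. Taking the point $u(s,W_r)$ in \eqref{e.var} gives $\alpha\le m\delta$. Let $z:=2\sqrt\delta\,V$. By the triangle inequality through $X_r$ and the symmetry of $V$,
\[
E\big[d^2\big(u(s,W_r-z/2),\,u(s,W_r+z/2)\big)\big]\le4\alpha.
\]
Let $q:=\lceil\sqrt h/(2\sqrt\delta)\rceil$. Then $|qz-\sqrt h\,V|\le|z|$ and $q|z|\le3\sqrt h\,|V|$. For $0\le j<q$, apply \eqref{e.tv} conditionally on $V$, with
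\[
\phi(x)=d^2\big(u(s,x+jz),\,u(s,x+(j+1)z)\big),\qquad M=|z|^2,\qquad a=-(j+\tfrac12)z.
\]
We obtain
\[
E\big[d^2\big(u(s,W_s+jz),\,u(s,W_s+(j+1)z)\big)\big]\le4\alpha+C\delta\sqrt{h/r}.
\]
The triangle and Minkowski inequalities now give
\[
\sqrt{e(s)}\le q\big(4\alpha+C\delta\sqrt{h/r}\big)^{1/2}+2\sqrt{m\delta}
\le\Big(\frac{h\alpha}\delta+Ch\sqrt{h/r}\Big)^{1/2}+C\sqrt\delta.
\]
Hence $e(s)\le h\alpha/\delta+Ch\sqrt{h/r}+C\sqrt{h\varepsilon}$. Multiply by $\delta/h$ and sum over the steps in $[t_k,t_{k+1}]$. Since $e$ is nondecreasing,
\begin{equation}\label{e.fine}
e(t_k)\le A_k+Chk^{-1/2}+C\sqrt{h\varepsilon},\qquad1\le k\le n-1.
\end{equation}

\emph{Step 2: the coarse quadratic variation.} Let $\zeta_k:=u(t_{k+1},W_{t_k})$ and $v_k:=E[d^2(\zeta_k,X_{t_{k+1}})]$. Then
\[
v_k=E\big[d^2\big(u(t_{k+1},W_{t_k}),\,u(t_{k+1},W_{t_k}+\sqrt h\,V)\big)\big]\le mh.
\]
For $k\ge1$, \eqref{e.tv} with $a=0$ gives $v_k\le e(t_{k+1})+Chk^{-1/2}$. We use this and \eqref{e.fine} for $1\le k\le n-2$, and the bound $mh$ for $k=0$ and $k=n-1$. The result is
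\[
\sum_kv_k\le A+\eta,\qquad\text{where }\eta:=C\big(t/\sqrt n+\sqrt{nt\varepsilon}\big).
\]
By \eqref{e.itvar} with $\zeta=\zeta_k$, it follows that $\sum_kE[d^2(X_{t_k},\zeta_k)]\le\eta$. As $\sum_kv_k\le mt$, Minkowski's inequality yields
\begin{equation}\label{e.gap}
\sum_kE[d^2(X_{t_k},X_{t_{k+1}})]\le A+2\eta+2\sqrt{mt\eta}.
\end{equation}

\emph{Step 3: two partitions.} Let $X'$ and $A'_k$ correspond to a second partition $\pi'$, and put $D_k:=E[d^2(X_{t_k},X'_{t_k})]$. By \eqref{e.itvar}, and then by \eqref{e.quad},
\begin{align*}
2D_k+A_k+A'_k&\le E[d^2(X_{t_{k+1}},X'_{t_k})]+E[d^2(X_{t_k},X'_{t_{k+1}})]\\
&\le D_k+D_{k+1}+E[d^2(X_{t_k},X_{t_{k+1}})]+E[d^2(X'_{t_k},X'_{t_{k+1}})].
\end{align*}
Sum over $k$. Since $D_n=0$, \eqref{e.gap} gives
\[
d^2(P_\pi g(0),P_{\pi'}g(0))=D_0\le4\eta+4\sqrt{mt\eta}.
\]

\emph{Step 4.} For arbitrary partitions $\pi,\pi'$ of mesh at most $\varepsilon$, we add the points $t_k$ by Lemma~\ref{l.insert}, and find
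\[
d(P_\pi g(0),P_{\pi'}g(0))\le8n\sqrt{m\varepsilon}+\big(4\eta+4\sqrt{mt\eta}\big)^{1/2}.
\]
The right side does not depend on $g$. It tends to $0$ when we let $\varepsilon\to0$ and then $n\to\infty$. We conclude by the completeness of $N$.
\end{proof}

\subsection{General terminal values}

\begin{proof}[Proof of Theorem \ref{t.brown}]
Put $P^*_0g:=g$. Concatenating partitions gives $P^*_{t+s}=P^*_tP^*_s$. Hence, for $L$-Lipschitz $g$,
\[
d(P^*_{t+s}g(x),P^*_tg(x'))\le L\sqrt{ms}+L|x-x'|.
\]

Suppose first that $\xi=g(W_{s_1},\dots,W_{s_p})$, where $0=s_0<s_1<\dots<s_p=T$ and $g$ is $L$-Lipschitz for the norm $\max_i|x_i|$. Put $g_p:=g$ and, for $i=p,\dots,2$,
\[
g_{i-1}(x_1,\dots,x_{i-1}):=P^*_{s_i-s_{i-1}}[g_i(x_1,\dots,x_{i-1},\cdot)](x_{i-1}).
\]
Each $g_i$ is $L$-Lipschitz by \eqref{e.jensen}. The formula
\[
X_t:=P^*_{s_i-t}[g_i(W_{s_1},\dots,W_{s_{i-1}},\cdot)](W_t),\qquad s_{i-1}\le t\le s_i,
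\]
defines a continuous adapted process. If $\pi$ contains $t,s_1,\dots,s_p$, then $X^\pi_t(\xi)$ is given by the same recursion, each $P^*$ being replaced by the operator of the corresponding part of $\pi$. Proposition~\ref{p.markov} and contraction show that $X^\pi_t(\xi)\to X_t$ in $L^\infty$ along such partitions. Lemma~\ref{l.insert} removes the restriction on $\pi$. So $\xi$ is attainable.

Variables of this form are dense in $L^1(N)$. Indeed, any element of $L^1(N)$ can be approximated by a variable equal to $z_j$ on $\{(W_{s_1},\dots,W_{s_p})\in B_j\}$, for some finite Borel partition $(B_j)$ of $\R^{mp}$. Approximate the vector $(\1_{B_j})_j$, in $L^1$ of the law of $(W_{s_1},\dots,W_{s_p})$, by a Lipschitz map $(w_j)_j$ with values in the simplex. By \eqref{e.jensen}, the map $g:=b(\sum_jw_j\delta_{z_j})$ is Lipschitz and gives the required approximation.

Proposition~\ref{p.closed} now yields all the assertions but the last. That one follows from Lemma~\ref{l.sample} and Theorem~\ref{t.comp}.
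\end{proof}

\appendix
\section{A conditional independence property}

\begin{lemma}\label{l.app}
The processes $X$ and $Y$ built in Step 2 of the proof of Theorem~\ref{t.exist} jump independently, for the filtration $(\G_t)$ and the probability $\bar P$.
\end{lemma}

\begin{proof}
By right continuity of $(\F_t)$, property \eqref{e.causal} extends to bounded Borel functions of $(x_q)_{q\le t}$ and $(X_s)_{s\le t}$.

Let $n_k(t)$ be the number of jumps of $X$ in $]0,t]$ of size greater than $1/k$, and put
\[
J_t:=\sum_{k\ge1}2^{-k}\big(1-2^{-n_k(t)}\big).
\]
The process $J$ is bounded, nondecreasing and c\`adl\`ag, and it jumps exactly when $X$ does. So $t\mapsto\kappa(J_t)$ is a c\`adl\`ag $(\F_t)$-adapted process. It jumps at $t$ exactly when $X$ jumps at $t$ with positive $\kappa(\omega,\cdot)$-probability. Let $(\sigma_j)$ be positive $(\F_t)$-stopping times, with disjoint graphs, which exhaust its jumps. They are predictable for $(\F_t)$, hence for $(\G_t)$.

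Fix $\omega$ and $y$. The path $Y$ has countably many jump times. At each of them which is not a $\sigma_j(\omega)$, the path $X$ is continuous $\kappa(\omega,\cdot)$-a.s. Fubini's theorem gives the first condition of Definition~\ref{d.jump}.

For the second condition, write $\sigma=\sigma_j$ and work on the event $\{\sigma\le T\}\in\F_{\sigma^-}$. Let $\hat x_q$ be equal to $x_q$ if $q<\sigma$, and to a cemetery point otherwise. Define $\hat y_q$ likewise. Up to null sets, $\G_{\sigma^-}$ is generated by the events $B\cap\{q<\sigma\}$ with $B\in\G^0_q$. It is thus generated by $\F_{\sigma^-}$, $\hat x$ and $\hat y$.

The pairs $(\hat x,X_\sigma)$ and $(\hat y,Y_\sigma)$ are conditionally independent given $\F_T$. Their conditional laws are $\F_\sigma$-measurable. Indeed, for $q_1<\dots<q_k$ in $Q$ and continuous $\Phi$, the process
\[
t\longmapsto\1_{\{t>q_k\}}\,\kappa\big(\Phi(x_{q_1},\dots,x_{q_k},X_t)\big)
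\]
is $(\F_t)$-progressive, and the values of these processes at $\sigma$ determine the laws in question. Since $\F_\sigma=\F_{\sigma^-}$, the two pairs are conditionally independent given $\F_{\sigma^-}$. This independence is preserved when we condition further on the component $\hat x$ of the first pair and on the component $\hat y$ of the second. Hence $X_\sigma$ and $Y_\sigma$ are conditionally independent given $\G_{\sigma^-}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} M. Arnaudon, Differentiable and analytic families of continuous martingales in manifolds with connection, Probab. Theory Related Fields {\bf 108} (1997), 219--257.

\bibitem{BH} M. R. Bridson and A. Haefliger, {\it Metric spaces of non-positive curvature}, Springer, Berlin, 1999.

\bibitem{CNR} J.-F. Chassagneux, S. Nadtochiy and A. Richou, Reflected BSDEs in non-convex domains, Probab. Theory Related Fields {\bf 183} (2022).

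\bibitem{CS} T. Christiansen and K.-T. Sturm, Expectations and martingales in metric spaces, Stochastics {\bf 80} (2008), 1--17.

\bibitem{D1} R. W. R. Darling, Martingales in manifolds: definition, examples and behaviour under maps, in {\it S\'eminaire de Probabilit\'es XVI, Suppl\'ement}, Lecture Notes in Math. 921, Springer, 1982.

\bibitem{D2} R. W. R. Darling, Constructing gamma-martingales with prescribed limit, using backwards SDE, Ann. Probab. {\bf 23} (1995), 1234--1261.

\bibitem{EK} N. El Karoui, Les aspects probabilistes du contr\^ole stochastique, in {\it \'Ecole d'\'et\'e de Saint-Flour IX}, Lecture Notes in Math. 876, Springer, 1981, 73--238.

\bibitem{GS} M. Gromov and R. Schoen, Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one, Publ. Math. IH\'ES {\bf 76} (1992), 165--246.

\bibitem{JM} J. Jacod and J. M\'emin, Sur un type de convergence interm\'ediaire entre la convergence en loi et la convergence en probabilit\'e, in {\it S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math. 850, Springer, 1981, 529--546.

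\bibitem{Ke} W. S. Kendall, Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence, Proc. London Math. Soc. {\bf 61} (1990), 371--406.

\bibitem{KQ} M. Kobylanski and M.-C. Quenez, Optimal stopping time problem in a general framework, Electron. J. Probab. {\bf 17} (2012), no.~72.

\bibitem{KS} N. J. Korevaar and R. M. Schoen, Sobolev spaces and harmonic maps for metric space targets, Comm. Anal. Geom. {\bf 1} (1993), 561--659.

\bibitem{P1} J. Picard, Martingales on Riemannian manifolds with prescribed limit, J. Funct. Anal. {\bf 99} (1991), 223--261.

\bibitem{P2} J. Picard, Stochastic calculus and martingales on trees, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 41} (2005), 631--683.

\bibitem{S1} K.-T. Sturm, Nonlinear martingale theory for processes with values in metric spaces of nonpositive curvature, Ann. Probab. {\bf 30} (2002), 1195--1222.

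\bibitem{S2} K.-T. Sturm, Probability measures on metric spaces of nonpositive curvature, Contemp. Math. {\bf 338} (2003), 357--390.

\bibitem{S3} K.-T. Sturm, A semigroup approach to harmonic maps, Potential Anal. {\bf 23} (2005), 225--277.

\bibitem{YW} T. Yamada and S. Watanabe, On the uniqueness of solutions of stochastic differential equations, J. Math. Kyoto Univ. {\bf 11} (1971), 155--167.

\end{thebibliography}
\end{document}
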